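# A short proof of the Hambly–Ledger theorem on absorbed diffusions with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Ledger proved that diffusions absorbed at the origin, whose drift and correlation depend discontinuously on the absorbed mass, converge to the unique solution of a nonlinear SPDE. We give a short, self-contained proof. The three lemmas behind it come from testing the equation against $e^{i\xi x}$, $\sin\xi x$ and $e^{-\lambda x}$ and applying the scalar Itô formula. The proof needs weaker hypotheses than the original. It gives uniqueness in a larger class, and convergence in probability, uniformly in time.

## 1. Introduction

### The model

Fix $T>0$, $C>1$ and $0=\theta_0<\dots<\theta_k=1$. The *cells* are $I_i=[\theta_i,\theta_{i+1})$ for $i<k$, and $I_k=\{1\}$. Let $j(\ell)$ be the index of the cell containing $\ell$. Write $\|\cdot\|$ for the norm of $L^2(0,\infty)$. The data are Borel functions $\mu(t,x,\ell)$, $\sigma(t,x)$, $\rho(t,\ell)$ and a probability measure $\nu_0$ on $(0,\infty)$. We assume:

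- **(A1)** $|\mu|\le C$, $\ C^{-1}\le\sigma\le C$ and $0\le\rho\le\bar\rho:=1-C^{-1}$. The functions $\mu$ and $\sigma$ are $C$-Lipschitz in $x$.
- **(A2)** $\mu$ and $\rho$ are $C$-Lipschitz in $\ell$ on each cell.
- **(A3)** $\nu_0$ has a density $V_0\in L^2(0,\infty)$.

Let the Brownian motions $W,W^1,W^2,\dots$ and the initial points $X_0^i\sim\nu_0$ be independent. For $1\le i\le N$, the particles solve

$$dX^{i,N}_t=\mu(t,X^{i,N}_t,L^N_t)\,dt+\sigma(t,X^{i,N}_t)\Big(\rho(t,L^N_t)\,dW_t+\sqrt{1-\rho(t,L^N_t)^2}\,dW^i_t\Big).$$

Here, with $\tau^{i,N}$ the first time $X^{i,N}$ hits $0$,

$$\nu^N_t=\frac1N\sum_{i=1}^N \mathbf 1_{t<\tau^{i,N}}\,\delta_{X^{i,N}_t},\qquad L^N_t=1-\nu^N_t(1).$$

Between successive hitting times this is an SDE with Lipschitz coefficients, so it has a unique strong solution.

Let $\mathcal M$ be the Polish space of sub-probability measures on $[0,\infty)$, with the metric

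$$d(\pi,\pi')=\sup\{|\pi(\phi)-\pi'(\phi)|:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\}.$$

Filtrations satisfy the usual conditions, and $W$ is always a Brownian motion for the filtration in use.

**Definition.** A *solution* is a progressively measurable $\mathcal M$-valued process $\nu$ with two properties. First, its loss $L_t=1-\nu_t(1)$ is non-decreasing and right-continuous. Second, for each Schwartz function $\phi$ with $\phi(0)=0$, almost surely for all $t\le T$,

$$\nu_t(\phi)=\nu_0(\phi)+\int_0^t\nu_s\big(\mu_s\phi'+\tfrac12\sigma_s^2\phi''\big)\,ds+\int_0^t\rho_s\,\nu_s(\sigma_s\phi')\,dW_s,\tag{1}$$

where $\sigma_s=\sigma(s,\cdot)$, $\mu_s=\mu(s,\cdot,L_s)$ and $\rho_s=\rho(s,L_s)$.

**Theorem.** *Assume (A1)–(A3).*

**(a) Uniqueness.** *Two solutions on the same filtered space, driven by the same $W$, are indistinguishable.*

**(b) Existence.** *A solution exists. Every solution is adapted to the augmented filtration of $W$, and the law of $(\nu,W)$ is unique.*

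**(c) Law of large numbers.** *If the particles and the solution are driven by the same $W$, then $\sup_{t\le T}d(\nu^N_t,\nu_t)\to0$ in probability. In particular, $\sup_{t\le T}|L^N_t-L_t|\to0$ in probability.*

**(d) Regularity.** *Almost surely, $\nu$ and $L$ are continuous, $L$ is strictly increasing while $L<1$, and every $\nu_t$ has a density $V_t$, with $\sup_t\|V_t\|<\infty$. There are constants $K$ and $K_\alpha$ such that, for $\varepsilon,\alpha>0$, $a<b$ and $t\le T$,*

$$\mathbf E\!\int_0^T\!\nu_s(0,\varepsilon)\,ds\le K\varepsilon^2,\qquad \mathbf E\big[\nu_t(a,b)^2\big]\le K(b-a),\qquad \mathbf E\,\nu_t(e^{\alpha x})\le K_\alpha\,\nu_0(e^{\alpha x}).$$

**(e) McKean–Vlasov form.** *Let $X_0\sim\nu_0$ and the Brownian motions $W,W^\perp$ be independent. The problem*

$$dX_t=\mu(t,X_t,\ell_t)\,dt+\sigma(t,X_t)\Big(\rho(t,\ell_t)\,dW_t+\sqrt{1-\rho(t,\ell_t)^2}\,dW^\perp_t\Big),\tag{2}$$

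*with $\tau=\inf\{t:X_t\le0\}$ and $\ell_t=\mathbf P(\tau\le t\mid W)$, has a solution, unique pathwise and in law. It satisfies $\ell=L$ and $\nu_t=\mathbf P(X_t\in\cdot\,,\,t<\tau\mid W)$.*

This contains the main theorem of Hambly and Ledger [HL, Theorem 1.2], together with their Theorems 1.1 and 1.6. Section 4 checks this against their formulation.

### Previous work

Bush, Hambly, Haworth, Jin and Reisinger [B] treated constant coefficients by adapting the kernel smoothing method of Kotelenez [K] and Kurtz and Xiong [KX]. Hambly and Ledger [HL] proved the loss-dependent theorem by moving that method to $H^{-1}$.

The proofs that I know for this equation and its extensions all follow [HL]. They include the contagion model of Hambly and Søjmark [HS], the elastic boundary of Hambly, Meier and Søjmark [HMS], and the 2026 neuron model of Hambly, Petronilia, Reisinger and Søjmark [HPRS]. Each mollifies the equation and controls the resulting errors through a priori conditions on tails, boundary decay and spatial concentration. These conditions must then be verified for the particle system. The paper [HPRS] shortens one step, by deriving the $L^2$ bound directly from the weak equation. The additional model features of these later papers are not considered here.

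### What is new

The contribution is the proof, which has no mollification errors to control.

| Step | In [HL] | Here |
|---|---|---|
| $L^2$ density | A second limit on the whole line, Gaussian smoothing, commutator estimates (§§6–8) | One supermartingale (Lemma 1) |
| Uniqueness | Dirichlet kernel smoothing, with boundary, commutator and tail errors (§§6–8) | An exact identity from Plancherel's theorem (Lemma 2) |
| Boundary decay and strict increase of $L$ | Scale change, Girsanov's theorem, heat kernel bounds, time change of the particles (§4) | Itô's formula for $\nu_t(e^{-\lambda x})$ and its logarithm (Lemma 3) |
| Convergence | M1 tightness for distributions, a martingale problem, Yamada–Watanabe (§§1, 5) | Compactness of continuous paths and of monotone functions (§3) |

As a result, three hypotheses of [HL] are not needed for well-posedness or convergence: second derivatives of the coefficients, the condition on $\partial_t\sigma$, and the tail condition on $\nu_0$. The tail, boundary, concentration and strict monotonicity conditions on solutions also disappear from the uniqueness statement.

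Several ideas are borrowed. From [HL] I keep the outline: prove an $L^2$ bound, compare solutions one derivative lower, and use monotonicity of $L$ at the discontinuities. Lemma 1 is a doubling-of-variables form of the estimate in [KX], with the Poisson kernel in place of the Gaussian. The stopped empirical measure appears in [L]. Section 3.3 is a variant of an argument of Gyöngy and Krylov [GK]. Beyond these ideas we use only textbook stochastic calculus, Fourier analysis and weak convergence.

## 2. Three lemmas on the linear equation

Let $\mu_t(x)$ and $\rho_t$ be any progressively measurable random coefficients satisfying (A1). We call $\nu$ a *flow* for these coefficients if it satisfies the definition of a solution with them in (1). Thus a solution is a flow for $\mu(t,\cdot,L_t)$ and $\rho(t,L_t)$. Put $\kappa=1-\bar\rho^2>0$.

For a flow, define the probability measure $m_t=\nu_t+L_t\delta_0$. Let $\phi\in C_b^\infty$, that is, smooth and bounded with bounded derivatives. Apply (1) to $(\phi-\phi(0))\chi(\cdot/n)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$, and let $n\to\infty$. Dominated convergence gives

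$$m_t(\phi)=\nu_t(\phi)+\phi(0)L_t=\nu_0(\phi)+\int_0^t\nu_s\big(\mu_s\phi'+\tfrac12\sigma_s^2\phi''\big)ds+\int_0^t\rho_s\nu_s(\sigma_s\phi')\,dW_s.\tag{3}$$

Using countably many $\phi$, we see that $m$ is almost surely continuous in $\mathcal M$.

### Testing against $e^{i\xi x}$

**Lemma 1.** *Let $\nu$ be a flow. Almost surely, every $\nu_t$ has a density $V_t$, $\ \sup_t\|V_t\|<\infty$, and $L$ and $\nu$ are continuous. Moreover $\mathbf E\|V_t\|^2\le e^{\gamma t}\|V_0\|^2$, where $\gamma=2C+3C^2$.*

*Proof.* For an even function $h$, put $Q_t(h)=\iint h(x-y)\,\nu_t(dx)\nu_t(dy)$.

First let $h(v)=\cos\xi v$. Then $Q_t(h)=z_t\bar z_t$, where $z_t=\nu_t(e^{i\xi x})=m_t(e^{i\xi x})-L_t$. The product rule and (3) give

$$\begin{aligned}dQ_t(h)={}&\iint\Big[(\mu_t(x)-\mu_t(y))\,h'+\tfrac12(\sigma_t(x)-\sigma_t(y))^2\,h''\Big]\,d\nu_t\,d\nu_t\;dt\\&+(1-\rho_t^2)\iint\sigma_t(x)\sigma_t(y)\,h''\,d\nu_t\,d\nu_t\;dt\\&-\big[2\nu_t(h)+h(0)(L_t-L_{t-})\big]\,dL_t\\&+\rho_t\iint(\sigma_t(x)-\sigma_t(y))\,h'\,d\nu_t\,d\nu_t\;dW_t,\end{aligned}\tag{4}$$

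where $h'$ and $h''$ are evaluated at $x-y$. The double integral on the second line equals $-\xi^2|\nu_t(\sigma_te^{i\xi x})|^2\le0$.

Identity (4) is linear in $h$, and its integrands are bounded by a constant times $1+\xi^2$. By the ordinary and stochastic Fubini theorems, it also holds for the Poisson kernel

$$h_\varepsilon(v)=\frac1\pi\int_0^\infty e^{-\varepsilon\xi}\cos(\xi v)\,d\xi=\frac{\varepsilon}{\pi(\varepsilon^2+v^2)},$$

and the second line remains non-positive. The third line is now non-positive too, because $h_\varepsilon\ge0$. The fourth line is a martingale increment. Finally,

$$|v\,h_\varepsilon'(v)|\le2h_\varepsilon(v),\qquad v^2|h_\varepsilon''(v)|\le6h_\varepsilon(v),$$

so by (A1) the first line is at most $\gamma\,Q_t(h_\varepsilon)\,dt$. Hence $e^{-\gamma t}Q_t(h_\varepsilon)$ is a non-negative right-continuous supermartingale.

As $\varepsilon\downarrow0$,

$$Q_t(h_\varepsilon)=\frac1{2\pi}\int_{\mathbb R}e^{-\varepsilon|\xi|}\,|\nu_t(e^{i\xi x})|^2\,d\xi\ \uparrow\ q_t:=\frac1{2\pi}\int_{\mathbb R}|\nu_t(e^{i\xi x})|^2\,d\xi.$$

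By Plancherel's theorem, $q_t$ is finite exactly when $\nu_t$ has an $L^2$ density $V_t$, and then $q_t=\|V_t\|^2$. Monotone convergence and the maximal inequality for supermartingales give

$$\mathbf Eq_t\le e^{\gamma t}\|V_0\|^2,\qquad\mathbf P\big(\sup_tq_t>n\big)\le e^{\gamma T}\|V_0\|^2/n.$$

This proves the claims about $V$.

Also $0\le m_t(e^{-\lambda x})-L_t=\nu_t(e^{-\lambda x})\le\|V_t\|/\sqrt{2\lambda}$. Letting $\lambda\to\infty$ shows that $L$ is a uniform limit of continuous functions. So $L$ and $\nu=m-L\delta_0$ are continuous. ∎

### Testing against $\sin\xi x$

**Lemma 2.** *Let $\nu$ and $\tilde\nu$ be flows for $(\mu_t,\rho_t)$ and $(\tilde\mu_t,\tilde\rho_t)$, with the same filtration and the same $W$. Let $S\le T$ be a stopping time such that*

$$\sup_x|\mu_t(x)-\tilde\mu_t(x)|\le C|L_t-\tilde L_t|\quad\text{and}\quad|\rho_t-\tilde\rho_t|\le C|L_t-\tilde L_t|\qquad\text{for }t<S.$$

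*Then almost surely $\nu=\tilde\nu$ on $[0,S]$.*

*Proof.* The sine and cosine transforms

$$\operatorname{Sin}f(\xi)=\sqrt{\tfrac2\pi}\int_0^\infty f(x)\sin\xi x\,dx,\qquad\operatorname{Cos}f(\xi)=\sqrt{\tfrac2\pi}\int_0^\infty f(x)\cos\xi x\,dx$$

both preserve the inner product of $L^2(0,\infty)$. By Lemma 1, the functions

$$\Delta_t=V_t-\tilde V_t,\qquad f_t=\mu_tV_t-\tilde\mu_t\tilde V_t,\qquad g_t=\sigma_t(\rho_tV_t-\tilde\rho_t\tilde V_t)$$

lie in $L^1\cap L^2$. Put $u_t(\xi)=\xi^{-1}\operatorname{Sin}\Delta_t(\xi)$ for $\xi>0$.

*The energy identity.* Taking $\phi(x)=\xi^{-1}\sin\xi x$ in (3) gives, for each $\xi$,

$$du_t=\Big(\operatorname{Cos}f_t-\frac\xi2\operatorname{Sin}(\sigma_t^2\Delta_t)\Big)dt+\operatorname{Cos}g_t\,dW_t,\qquad u_0=0.\tag{5}$$

For fixed $\xi$, the process $u_t(\xi)$ and its coefficients are bounded. So for any stopping time $\zeta\le T$, Itô's formula gives

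$$\mathbf E\,u_\zeta^2=\mathbf E\int_0^\zeta\Big[2u_s\operatorname{Cos}f_s-\operatorname{Sin}\Delta_s\cdot\operatorname{Sin}(\sigma_s^2\Delta_s)+(\operatorname{Cos}g_s)^2\Big]ds.$$

For $\xi\le1$ the coefficients in (5) are bounded uniformly in $\xi$, and hence so is $\mathbf E\sup_tu_t(\xi)^2$. For $\xi\ge1$ we have $|u_t(\xi)|\le2/\xi$. Thus $\mathbf E\sup_t\|u_t\|^2<\infty$. This and Lemma 1 justify integrating in $\xi$ by Fubini's theorem, and we obtain

$$\mathbf E\|u_\zeta\|^2=\mathbf E\int_0^\zeta\Big[2\langle u_s,\operatorname{Cos}f_s\rangle-\|\sigma_s\Delta_s\|^2+\|g_s\|^2\Big]ds.\tag{6}$$

*The difference of the losses.* Let $\delta_t=|L_t-\tilde L_t|=|\int_0^\infty\Delta_t\,dx|$. As $R\to\infty$, the integrals $\int_{1/R}^R\xi^{-1}\sin(\xi x)\,d\xi$ converge boundedly to $\pi/2$ for $x>0$. Hence $\delta_t\le\sqrt{2/\pi}\int_0^\infty|u_t|\,d\xi$. For every $r>0$, Cauchy–Schwarz gives the following form of Carlson's inequality:

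$$\delta_t^2\le\frac2\pi\int_0^\infty\frac{d\xi}{r^2+\xi^2}\int_0^\infty(r^2+\xi^2)\,u_t^2\,d\xi=r\|u_t\|^2+\frac1r\|\Delta_t\|^2.\tag{7}$$

*Conclusion.* Let $S_n=S\wedge\inf\{t:\|V_t\|>n\}$. Write

$$f=\tilde\mu\Delta+(\mu-\tilde\mu)V,\qquad g=\tilde\rho\,\sigma\Delta+(\rho-\tilde\rho)\sigma V.$$

Since $\|\Delta\|\le C\|\sigma\Delta\|$, at times before $S_n$ we have

$$\|f\|\le C^2\|\sigma\Delta\|+Cn\delta,\qquad\|g\|\le\bar\rho\,\|\sigma\Delta\|+C^2n\delta.$$

By Young's inequality, the integrand in (6) is then at most

$$-\frac\kappa2\|\sigma\Delta\|^2+K\big(\|u\|^2+\delta^2\big),$$

where $K$ depends only on $C$ and $n$. By (7) with $r=2KC^2/\kappa$, this is at most $K(1+r)\|u\|^2$.

Take $\zeta=t\wedge S_n$ in (6). Gronwall's lemma gives $\mathbf E\|u_{t\wedge S_n}\|^2=0$, so $\Delta_{t\wedge S_n}=0$ almost surely for each $t$. By Lemma 1, both flows are continuous, and almost surely $S_n=S$ for large $n$. The claim follows. ∎

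### Testing against $e^{-\lambda x}$

**Lemma 3.** *For any flow, $\mathbf E\int_0^T\nu_t(0,\varepsilon)\,dt\le K\varepsilon^2$ with $K=K(C,T)$. Almost surely, $L$ is strictly increasing while $L<1$.*

*Proof.* Put $Y_t=\nu_t(e^{-\lambda x})$. By (3), $dY_t+dL_t=a_t\,dt+b_t\,dW_t$, where

$$a_t=\nu_t\big((\tfrac12\lambda^2\sigma_t^2-\lambda\mu_t)e^{-\lambda x}\big),\qquad b_t=-\lambda\rho_t\,\nu_t(\sigma_te^{-\lambda x}).$$

Clearly $|b_t|\le C\lambda Y_t$. By Cauchy–Schwarz, $b_t^2\le\bar\rho^2\lambda^2\,Y_t\,\nu_t(\sigma_t^2e^{-\lambda x})$. Let $c=\kappa/(4C^2)$ and $\lambda\ge C/c$. Then, with $0/0=0$,

$$a_t-\frac{b_t^2}{2Y_t}\ge\Big(\frac{\kappa\lambda^2}{2C^2}-C\lambda\Big)Y_t\ge c\lambda^2Y_t.\tag{8}$$

Since $0\le Y+L\le1$, it follows that $c\lambda^2\,\mathbf E\int_0^TY_t\,dt\le\mathbf E\int_0^Ta_t\,dt\le1$. For $\lambda=1/\varepsilon$ we have $\nu_t(0,\varepsilon)\le eY_t$. This proves the first claim for $\varepsilon\le c/C$, and it is trivial for larger $\varepsilon$.

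For the second claim, fix $s<T$ and let

$$\eta=T\wedge\inf\{t\ge s:\ L_t>L_s\text{ or }L_t=1\}.$$

This stopping time does not depend on $\lambda$. Work on the event $\{L_s<1\}$. On $[s,\eta]$ the loss is constant, and $Y$ is continuous and positive. Itô's formula and (8) give

$$0\ge\log Y_\eta\ge\log Y_s+c\lambda^2(\eta-s)+\int_s^\eta\frac{b_t}{Y_t}\,dW_t.$$

The stochastic integral has $L^2(\mathbf P)$ norm at most $C\lambda\sqrt T$. Also $\log Y_s\ge-\lambda R+\log\nu_s(0,R)$, where the random number $R$ is chosen so that $\nu_s(0,R)>0$. Divide by $\lambda^2$ and let $\lambda\to\infty$. We get $\eta=s$ almost surely. Applying this to all rational $s$ shows that $L$ has no interval of constancy below level $1$. ∎

## 3. Proof of the theorem

### 3.1 Uniqueness: part (a)

Let $\nu$ and $\tilde\nu$ be solutions, and put

$$S=T\wedge\inf\{t:\ j(L_t)\ne j(\tilde L_t)\}.$$

By (A2) and Lemma 2, $\nu=\tilde\nu$ on $[0,S]$. In particular $L_S=\tilde L_S$. The functions $j$, $L$ and $\tilde L$ are non-decreasing and right-continuous, and $j$ is integer-valued. So if $S<T$, then $j(L_t)=j(L_S)=j(\tilde L_t)$ on some interval $[S,S+h)$. This contradicts the definition of $S$. Hence $S=T$, which proves (a).

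### 3.2 Limit points of the particle system are solutions

Put $J^N_t=j(L^N_t)$ and

$$m^N_t=\nu^N_t+L^N_t\delta_0=\frac1N\sum_i\delta_{X^{i,N}_{t\wedge\tau^{i,N}}}.$$

For $\phi\in C_b^\infty$, apply Itô's formula to the stopped particles. This shows that $\nu^N$ satisfies (3), with coefficients $\mu(t,\cdot,L^N_t)$ and $\rho(t,L^N_t)$, up to the error

$$(\nu^N_0-\nu_0)(\phi)+\frac1N\sum_i\int_0^{t\wedge\tau^{i,N}}\sqrt{1-\rho(s,L^N_s)^2}\;(\sigma_s\phi')(X^{i,N}_s)\,dW^i_s.\tag{9}$$

By orthogonality, this error has second moment $O(1/N)$.

**Step 1: compactness.** We claim that $Z^N=(m^N,L^N,J^N,W)$ is tight in

$$C([0,T];\mathcal M)\times L^1[0,T]\times L^1[0,T]\times C[0,T].$$

The coefficients are bounded, so the laws of the stopped paths $X^{i,N}_{\cdot\wedge\tau^{i,N}}$ are tight by Kolmogorov's criterion. Empirical measures of exchangeable variables in a Polish space are tight whenever the laws of a single variable are tight [S, Proposition I.2.2]. So the empirical measures of the stopped paths are tight. The process $m^N$ is their image under the continuous map that sends a measure on paths to its time marginals. Finally, $L^N$ and $J^N$ are monotone and uniformly bounded, so by Helly's theorem they lie in a compact subset of $L^1$. This proves the claim.

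By the theorems of Prokhorov and Skorokhod, any subsequence has a further subsequence that can be realised on one probability space with

$$(m^N,L^N,J^N,W^{(N)})\to Z=(m,L,J,W)\quad\text{almost surely}.$$

The increments of $W^{(N)}$ after time $t$ are independent of $Z^N|_{[0,t]}$, and independence passes to the limit. So $W$ is a Brownian motion for the augmented filtration of $Z$.

Choose the versions of $L$ and $J$ that are non-decreasing, right-continuous, and continuous at $T$. Define $\nu_t=m_t-L_t\delta_0$. Monotone functions that converge in $L^1$ converge at every interior continuity point of the limit. Hence, for all but countably many $t$,

$$L^N_t\to L_t,\qquad d(\nu^N_t,\nu_t)\to0,\qquad J^N_t=J_t\text{ for large }N.\tag{10}$$

Taking one-sided limits in $t$ shows that $\nu_t\in\mathcal M$ for every $t$. At this stage $\nu_t$ might have an atom at $0$, which the definition of a flow allows.

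**Step 2: the limit is a flow.** Let $\mu^i$ and $\rho^i$ be the restrictions of $\mu$ and $\rho$ to $\ell\in I_i$, extended continuously to $\ell\in[0,1]$ so as to be constant in $\ell$ on either side of $I_i$. They satisfy (A1) and are $C$-Lipschitz in $\ell$. At the times in (10),

$$\mu(t,\cdot,L^N_t)\to\mu_t:=\mu^{J_t}(t,\cdot,L_t)\ \text{ uniformly},\qquad\rho(t,L^N_t)\to\rho_t:=\rho^{J_t}(t,L_t).$$

The functions integrated against $\nu_s$ in (3) are bounded and Lipschitz. So both time integrands in (3) converge boundedly, $dt\otimes\mathbf P$-almost everywhere.

The stochastic integrals then converge in probability, by the following standard argument. Let $b^N\to b$ be their integrands. Let $P_h$ replace a process on each interval $(ih,(i+1)h]$ by its average over the preceding interval, and by $0$ on the first. This operator preserves adaptedness, is a contraction on $L^2(dt\otimes\mathbf P)$, and tends strongly to the identity as $h\to0$. For fixed $h$,

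$$\int_0^tP_hb^N\,dW^{(N)}\to\int_0^tP_hb\,dW,$$

because these are finite sums. By Itô's isometry, the errors caused by inserting $P_h$ vanish as $N\to\infty$ and then $h\to0$. The same approximation shows that equations such as (3), and the bound on (9), depend only on joint laws. They therefore survive the change of probability space.

Since (9) tends to zero, (3) holds in the limit for each $t$. By continuity it holds for all $t$ simultaneously. Thus $\nu$ is a flow for $(\mu_t,\rho_t)$.

**Step 3: the limit is a solution.** By Lemma 3, $L$ takes each of the values $\theta_0,\dots,\theta_{k-1}$ at most once. So for almost every $t$, either $L_t=1$ or $L_t$ lies in the interior of a cell. In the first case $\nu_t=0$, and the coefficients do not matter. In the second case (10) gives $J_t=j(L_t)$, so $\mu_t=\mu(t,\cdot,L_t)$ and $\rho_t=\rho(t,L_t)$. Hence $\nu$ is a solution.

**Step 4: the convergence is uniform.** By Lemma 1, $L$ is continuous and $\nu_T(\{0\})=0$. So $L^N_t\to L_t$ for $0<t<T$, and $L^N_0=L_0=0$. At time $T$, monotonicity and the portmanteau theorem give

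$$L_T\le\liminf L^N_T\le\limsup m^N_T(\{0\})\le m_T(\{0\})=L_T.$$

Monotone functions that converge pointwise on $[0,T]$ to a continuous function converge uniformly. Since $m^N\to m$ uniformly as well, $\sup_td(\nu^N_t,\nu_t)\to0$ almost surely.

### 3.3 Parts (b) and (c)

Let $(\nu^*,W)$ be any solution, on a space $(\Omega,\mathcal F,\mathbf P)$. One exists by §3.2. On a product extension, add the variables $(X_0^i,W^i)_{i\ge1}$, independent of $\mathcal F$, and run the particles with this $W$.

Repeat §3.2 with $\nu^*\in C([0,T];\mathcal M)$ appended to $Z^N$ as a fifth coordinate. Its joint law with $W$ does not depend on $N$, so in the limit this coordinate is still a solution. The limit therefore carries two solutions with the same filtration and the same Brownian motion. By (a), they coincide.

By Step 4, every subsequence thus has a further subsequence along which $\sup_td(\nu^N_t,\nu^*_t)\to0$ in law, and hence in probability. This proves (c). The law of $(\nu^N,W)$ does not depend on the chosen solution, so the law of $(\nu^*,W)$ is unique.

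For bounded Lipschitz $\phi$, part (c) gives

$$\nu^*_t(\phi)=\lim_N\mathbf E[\nu^N_t(\phi)\mid\mathcal F]\quad\text{in }L^1(\mathbf P).$$

The particle system is a strong solution, so each conditional expectation is a function of $W|_{[0,t]}$. Hence $\nu^*$ is an adapted functional of $W$, and this functional gives a solution for any Brownian motion. This proves (b).

### 3.4 Part (d)

Lemmas 1 and 3 give the pathwise statements and the first estimate. The second estimate follows from Lemma 1 and $\nu_t(a,b)^2\le(b-a)\|V_t\|^2$. For the third, the bounds on $\mu$ and $\sigma$ give

$$\mathbf E\,\nu^N_t(e^{\alpha x})\le\mathbf E\,e^{\alpha X^{1,N}_t}\le e^{(C\alpha+C^2\alpha^2/2)T}\,\nu_0(e^{\alpha x}).$$

Apply (c) to the test function $e^{\alpha x}\wedge n$, and let $n\to\infty$.

### 3.5 Part (e)

Let $\ell$ be any $[0,1]$-valued process that is progressively measurable for the filtration of $W$. Then (2) has coefficients that are Lipschitz in $x$, so it has a unique strong solution $X$. Put

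$$\nu^\ell_t=\mathbf P(X_t\in\cdot\,,\,t<\tau\mid W).$$

Its loss $\mathbf P(\tau\le t\mid W)$ is non-decreasing and right-continuous.

Apply Itô's formula to $\phi(X_{t\wedge\tau})$ and condition on $W$. Conditioning passes through the $dt$ and $dW$ integrals and annihilates the $dW^\perp$ integral. For the stochastic integrals, this is immediate for step integrands and extends by Itô's isometry. So $\nu^\ell$ is a flow for $\mu(t,\cdot,\ell_t)$ and $\rho(t,\ell_t)$.

Take $\ell=L$, which is allowed by (b). Then $\nu^L$ and $\nu$ are flows for the same coefficients, so $\nu^L=\nu$ by Lemma 2. This proves existence and the representation of $\nu$.

Conversely, suppose that $(X,\ell)$ solves the McKean–Vlasov problem. Then $\ell$ is adapted and $\sigma(W)$-measurable, so it is adapted to the filtration of $W$. The flow $\nu^\ell$ has loss $\ell$, so it is a solution, and (a) gives $\ell=L$. Hence $X$ is the unique strong solution of (2) with $\ell=L$. This completes the proof of the theorem. ∎

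## 4. Recovering the statements of Hambly and Ledger

**Hypotheses.** Assumption 2.1 of [HL] implies (A1)–(A3). It also makes every exponential moment of $\nu_0$ finite. So (d) and Markov's inequality show that our solution satisfies all five conditions of their Assumption 2.3, with their exponents $\beta=\delta=1$. Since $\nu_t$ has no atom, our loss equals their $1-\nu_t(0,\infty)$.

**The class of solutions.** Let $\tilde\nu$ be a càdlàg solution in the sense of [HL], satisfying their Assumption 2.3. Their concentration condition gives $\tilde\nu_t(\{0\})=0$ for almost every $(t,\omega)$, and the test functions vanish at $0$. So the restriction of $\tilde\nu$ to $(0,\infty)$ also satisfies (1). Its loss is non-decreasing by assumption. The loss is then right-continuous, because $\tilde\nu$ is right-continuous and the mass of an open set is lower semicontinuous.

The restriction is therefore a solution in our sense, and it equals $\nu$ by (a) and (b). The remainder $\tilde\nu_t(\{0\})\delta_0$ is càdlàg and vanishes for almost every $t$, so it vanishes identically. At $t=T$ this uses the usual convention that paths do not jump at the terminal time. The statement in [HL] needs such a convention too, since neither (1) nor Assumption 2.3 detects an atom placed at the origin at time $T$ alone.

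**The topology.** The M1 topology on paths in the tempered distributions $\mathscr S'$ is generated by the M1 pseudometrics of the seminorms $\pi\mapsto\sup_{\phi\in B}|\pi(\phi)|$, where $B$ ranges over bounded sets of Schwartz functions [L, §2]. On $\mathcal M$, the distance given by each such seminorm is at most a constant times $d$. Also, the M1 distance to a continuous path is at most the uniform distance. So (c) implies

$$(\nu^N,W)\Rightarrow(\nu,W)\ \text{ on }(D_{\mathscr S'},\mathrm{M1})\times(C_{\mathbb R},\mathrm U),\qquad(L^N,W)\Rightarrow(L,W)\ \text{ on }(D_{\mathbb R},\mathrm{M1})\times(C_{\mathbb R},\mathrm U),$$

where $\mathrm U$ is the uniform topology. In particular, the only limiting law is that of $(\nu,W)$. This gives Theorems 1.1 and 1.2 of [HL], and part (e) gives their Theorem 1.6.
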